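\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\A{\mathcal A}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\J{\mathcal J}
\newcommand\R{\mathcal R}
\newcommand\X{\mathcal X}
\newcommand\Spc{\mathcal S}
\newcommand\Psh{\mathrm{Psh}}
\newcommand\Ind{\mathrm{Ind}}
\newcommand\Sind{\mathrm{Sind}}
\newcommand\PS{\mathcal P_\Sigma}
\newcommand\Map{\mathrm{Map}}
\newcommand\op{\mathrm{op}}
\newcommand\inj{\mathrm{inj}}
\DeclareMathOperator*{\colim}{colim}

\title{On algebraic exactness in $\infty$-categories}
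\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when limits distribute over sifted colimits in an $\infty$-category.
For ordinary categories, a characterization by four conditions was conjectured by Adámek--Lawvere--Rosický and proved by Garner.
We show that for $\infty$-categories exactly one further condition is needed, namely Whitehead's theorem.
Moreover, the only colimits that have to be assumed are quotients of groupoids and directed unions; all other sifted colimits then exist automatically.
As consequences, we characterize the essential localizations of algebraic $\infty$-categories and of presheaf $\infty$-topoi, giving nonabelian higher forms of a theorem of Roos.
We also show that in the presence of countable limits, every sifted colimit can be built from filtered colimits and geometric realizations.
\end{abstract}

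\section{Introduction}

An $\infty$-category is \textbf{sifted} if it is nonempty and its diagonal functor is cofinal.
In the $\infty$-category $\PS(\D)$ of models of an algebraic theory, such as animated rings or connective modules, both limits and sifted colimits are computed on underlying spaces \cite[\S5.5.8]{HTT}.
The two are related by a distributive law.
To state it, let $\Sind(\C)$ be the free cocompletion of $\C$ under small sifted colimits, which is complete whenever $\C$ is.
The existence of sifted colimits in $\C$ amounts to that of a left adjoint
\[
K : \Sind(\C) \longrightarrow \C
\]
to the Yoneda embedding.
A complete $\C$ is \textbf{algebraically exact} if $K$ exists and preserves limits.
This lets one compute with limits and sifted colimits in $\C$ as in spaces.
It is hard to check directly, since it involves all sifted diagrams at once.

For ordinary categories, the notion is due to Adámek--Lawvere--Rosický \cite{ALR}, who conjectured that it is equivalent to four conditions: Barr-exactness; commutation of filtered colimits with finite limits; stability of regular epimorphisms under products; and distributivity of products over filtered colimits.
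This was proved under a generator hypothesis in \cite{ARV}, and in general by Garner \cite{Gar}.
Chen \cite{Chen} extended it to limits and colimits of bounded size.
The arguments of Garner and Chen pass through a decomposition of sifted colimits into filtered colimits and reflexive coequalizers, which Chen established for every category with pullbacks.

For $\infty$-categories the four conditions are not enough: spectra satisfy them all, and are not algebraically exact (Example~\ref{ex:spectra}).
The difficulty is that reflexive coequalizers give way to geometric realizations, and the formation of a geometric realization is an infinite process which need not converge to the expected answer.

Our main result, Theorem~\ref{thm:main}, is that this is the only obstruction.
\emph{A complete $\infty$-category is algebraically exact iff it satisfies the four conditions together with Whitehead's theorem}, the assertion that $\infty$-connected maps are invertible.
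No presentability, generators or additivity are assumed.
We prove more: the two conditions on filtered colimits need only be imposed on directed unions, and the existence of general filtered colimits and of geometric realizations is part of the conclusion.
The result holds with $\lambda$-small limits in place of all limits, for any uncountable regular $\lambda$.
Its proof does not decompose a sifted colimit into simpler colimits.
Instead we construct its truncations one at a time, and recover it as the \emph{limit} of its Postnikov tower.
The three lemmas needed for this are in Section~\ref{sec:lemmas}.

In Section~\ref{sec:loc} we deduce intrinsic characterizations of the essential localizations of the $\infty$-categories $\PS(\D)$ and of presheaf $\infty$-topoi (Corollary~\ref{cor:roos}).
We also obtain the distributive law in examples where no supply of compact projective objects is used, such as light condensed anima.
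Section~\ref{sec:variants} treats finite limits, and $n$-categories for finite $n$; the case $n=1$ recovers Garner's theorem from weaker hypotheses.

Section~\ref{sec:decomp}, which is not needed for the main theorem, contains a higher form of Chen's decomposition: in an $\infty$-category with countable limits, filtered colimits and geometric realizations generate all sifted colimits.
The familiar statement of this kind \cite[5.5.8.14--17]{HTT} relies on coproducts instead.

\paragraph*{Related work.}
The model for Corollary~\ref{cor:roos} is Roos's theorem \cite{Roos} on Grothendieck abelian categories satisfying AB4* and AB6; for ordinary varieties and topoi see \cite{ARV}, \cite{LW}.
Distributivity over \emph{filtered} colimits in $\infty$-categories is studied by Anel--Lejay \cite{AL} and Efimov \cite{Efi}.
The additive presentable case of our problem belongs to the theory of dualizable additive $\infty$-categories of Levy--Liang--Sosnilo \cite{LLS}, and we claim no novelty for that case.
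The idea of testing exactness inside a topos of sheaves comes from \cite{GL}, \cite{Gar}.
Barr-exact $\infty$-categories, and the construction of objects by iterated quotients, are developed by Stefanich \cite{Ste}.
Lemma~\ref{lem:postnikov} adapts the argument that exact countable products force Postnikov towers to converge, as in Bhatt--Scholze \cite{BS} and Mondal--Reinecke \cite{MR}.

\section{Limits of sifted presheaves}
\label{sec:limits}

We follow \cite{HTT}, and $\infty$-categories are locally small unless we say otherwise.
The letter $\lambda$ denotes an infinite regular cardinal or $\infty$; ``$\infty$-small'' means small.
We write $\Spc$ for spaces, $y$ for the Yoneda embedding, and
\[
\Ind(\C) \subseteq \Sind(\C) \subseteq \Psh(\C) \subseteq \mathrm{Fun}(\C^\op,\Spc)
\]
for the closures of the representables under small filtered, sifted, and arbitrary colimits.
These are the free cocompletions \cite[5.3.6.2]{HTT}.
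A functor $F$ induces a cocontinuous functor $F_!$ on $\Psh$.

For small $\D$, $\psi \in \Psh(\D)$ and $G : \D \to \Spc$, let $\psi \star G$ be the weighted colimit.
It is the colimit of $G$ over $\D_{/\psi}$, and equally the colimit of $\psi$ over the opposite of the $\infty$-category of elements of $G$.
For $F : \D \to \C$ we have
\begin{equation}
\label{eq:lan}
(F_!\psi)(c) \simeq \psi \star \C(c,F-).
\end{equation}
The results of this section are direct counterparts of facts in \cite[\S6]{Chen}; see also \cite{Rezk}.

\begin{lemma}
\label{lem:flat}
Let $\D$ be small and $\Phi = \Ind$ (resp., $\Sind$).
For $\psi \in \Psh(\D)$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\psi \in \Phi(\D)$;
\item for every diagram $d : A \to \D$ with $A$ a finite simplicial set (resp., a finite set), the map
\[
\psi \star \lim_{a \in A^\op} \D(d_a,-) \longrightarrow \lim_{a \in A^\op} \psi(d_a)
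\]
is an equivalence;
\item $\D_{/\psi}$ is filtered (resp., sifted).
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (b) holds for representables, and is stable under filtered (resp., sifted) colimits because these commute with $A^\op$-limits of spaces.
So (a) implies (b).
A point of the target in (b) is a lift of $d$ to $\D_{/\psi}$, and the fiber over it is the classifying space of the $\infty$-category of cocones on that lift.
So (b) implies (c).
Finally, (c) implies (a) since $\psi$ is a $\D_{/\psi}$-indexed colimit of representables.
\end{proof}

\begin{lemma}
\label{lem:weight}
Let $\lambda < \infty$, let $\D$ be small and $\lambda$-complete, and let $G : \D \to \Spc$ be $\lambda$-continuous.
Then ${-} \star G$ is $\lambda$-continuous.
\end{lemma}
\begin{proof}
The $\infty$-category of elements of $G$ has $\lambda$-small limits, so its opposite is $\lambda$-filtered.
Apply \cite[5.3.3.3]{HTT}.
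\end{proof}

\begin{proposition}
\label{prop:closure}
Let $\Phi$ be $\Ind$, $\Sind$ or $\Psh$.
\begin{enumerate}[label=(\alph*)]
\item $\Phi(\C)$ is the union of the $I_!\Phi(\D)$ over all small full subcategories $I : \D \subseteq \C$.
In particular, each object of $\Sind(\C)$ is a single small sifted colimit of representables.
\item If $\C$ is $\lambda$-complete, then $\Phi(\C)$ is closed under $\lambda$-small limits of presheaves, and $F_!$ is $\lambda$-continuous for each $\lambda$-continuous $F : \C \to \C'$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The functors $I_!$ are fully faithful and cocontinuous, and every small diagram in the union lies in one $I_!\Phi(\D)$.
So the union is closed under the relevant colimits.
The last claim follows from Lemma~\ref{lem:flat}.

(b) We may assume $\lambda < \infty$.
A $\lambda$-small diagram in $\Phi(\C)$ comes from $\Phi(\D)$ for some small $\D$, which we may enlarge to be closed under $\lambda$-small limits.
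By Lemma~\ref{lem:weight}, both sides of Lemma~\ref{lem:flat}(b) are $\lambda$-continuous in $\psi$, so $\Phi(\D)$ is closed under $\lambda$-small limits.
By the same lemma and \eqref{eq:lan}, $I_!$ and $(FI)_!$ preserve these limits.
\end{proof}

\section{Sifted colimits in the presence of countable limits}
\label{sec:decomp}

A map of presheaves is \textbf{surjective} if it is objectwise surjective on $\pi_0$.
A \textbf{resolution} of $\phi \in \Psh(\C)$ is a semisimplicial object $X : \Delta_\inj^\op \to \Psh(\C)_{/\phi}$ such that each $X_n$ lies in $\Ind(\C)$, and each matching map $X_n \to M_nX$, computed over $\phi$, is surjective.

\begin{lemma}
\label{lem:resolution}
Let $\C$ be small with finite limits.
Every $\phi \in \Sind(\C)$ is a filtered colimit of presheaves admitting resolutions.
\end{lemma}
\begin{proof}
Call a presheaf countable if its values are equivalent to countable Kan complexes.
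Suppose first that $\C$ is a countable quasi-category and $\phi$ is countable.
The countable objects of $\Sind(\C)$ are closed under finite limits, by Proposition~\ref{prop:closure}.
Let $\chi$ be one of them, and list the objects of $\C_{/\chi}$ up to equivalence as $x_0,x_1,\dotsc$.
Since $\C_{/\chi}$ is sifted, we may choose a chain $z_0 \to z_1 \to \dotsb$ in it with maps $x_k \to z_k$.
The colimit of the corresponding representables is a countable ind-object surjecting onto $\chi$.
Apply this successively to $\chi = M_0X = \phi$, $M_1X$, $M_2X, \dotsc$.
Each of these is a finite limit of objects already constructed, and a map $X_n \to M_nX$ is precisely the datum needed to extend $X$ to degree $n$ \cite[A.2.9.14]{HTT}.
This gives a resolution of $\phi$.

In general, present $\phi$ by a right fibration of quasi-categories $p : \J \to \C$, with $\J$ sifted.
Intersect $p$ with a countable elementary submodel, containing $p$, of a sufficiently large fragment of the universe.
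We obtain a right fibration $\J_0 \to \C_0$ of countable quasi-categories such that $\J_0$ is sifted, $\C_0$ has finite limits, and $I : \C_0 \to \C$ preserves them.
Indeed, each of these properties is expressed by the solvability of extension problems involving finitely many simplices; for the weak contractibility of $\infty$-categories of cospans, use $\mathrm{Ex}^\infty$.
The presheaf $\psi$ classified by $\J_0 \to \C_0$ has a resolution by the first case.
The functor $I_!$ is cocontinuous and left exact, so $I_!\psi$ has a resolution too.
Now $I_!\psi$ is the colimit of $yp$ over $\J_0$, and $\J$ is the directed union of the $\J_0$.
Hence $\phi$ is the filtered colimit of the $I_!\psi$.
\end{proof}

Degeneracies are usually supplied by coproducts. Countable limits can supply them as well:

\begin{lemma}
\label{lem:degeneracies}
Let $\C$ be small with countable limits.
A presheaf $\phi$ admitting a resolution $X$ is the geometric realization of a simplicial object of $\Ind(\C)$.
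\end{lemma}
\begin{proof}
For a semisimplicial set $A$, let $X^A$ be the $A$-weighted limit of $X$ in $\Psh(\C)_{/\phi}$.
Let $u$ forget the degeneracies of a simplicial set, and define a simplicial object by $Y_n = X^{u\Delta^n}$.
Restriction from $\Delta$ to $\Delta_\inj$ preserves colimits of presheaves of spaces, so the $n$th matching map of $Y$ is $X^{u\Delta^n} \to X^{u\partial\Delta^n}$.
We can obtain $u\Delta^n$ from $u\partial\Delta^n$ by attaching simplices one at a time, finitely many in each dimension.
So this map is the limit of a tower of base changes of matching maps of $X$.
It is surjective, since the limit of a tower of $\pi_0$-surjections of spaces surjects onto its base.
Thus $Y$ is a hypercovering of $\phi$, and $|Y| \simeq \phi$ by \cite[6.5.3.11]{HTT} applied objectwise.

The limit defining $Y_n$ is indexed by the opposite of $\Delta_\inj \times_\Delta \Delta_{/[n]}$.
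This category is countable, and is weakly contractible by \cite[6.5.3.7]{HTT}.
So the limit may be computed in $\Psh(\C)$ rather than over $\phi$, and $Y_n \in \Ind(\C)$ by Proposition~\ref{prop:closure}.
\end{proof}

\begin{theorem}
\label{thm:decomp}
If $\C$ has countable limits, then every object of $\Sind(\C)$ is a filtered colimit of geometric realizations of simplicial objects of $\Ind(\C)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:closure}(a), we may replace $\C$ by a small full subcategory closed under countable limits.
Combine the two lemmas.
\end{proof}

\begin{corollary}
An $\infty$-category $\C$ with countable limits, filtered colimits and geometric realizations has all small sifted colimits.
A functor $F : \C \to \C'$ preserving filtered colimits and geometric realizations preserves all small sifted colimits.
\end{corollary}
\begin{proof}
Consider those $\phi$ for which $\Map(\phi,y-)$ is corepresented by an object $K\phi$, and $\C'(FK\phi,Z) \to \Map(\phi,\C'(F-,Z))$ is an equivalence for all $Z \in \C'$.
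They include the representables, and are closed under filtered colimits and geometric realizations.
So they include $\colim_j yX_j$ for every small sifted diagram $(X_j)$.
This gives both claims.
\end{proof}

\section{Truncations and connected maps}
\label{sec:lemmas}

In an $\infty$-category with finite limits, a map is an \textbf{effective epimorphism} if its codomain is the colimit of its Čech nerve.
Every map is $(-2)$-connected.
For $n \ge -1$, a map is \textbf{$n$-connected} if it is an effective epimorphism with $(n-1)$-connected diagonal.
It is \textbf{$\infty$-connected} if it is $n$-connected for all $n$.

Throughout this section, $\E$ is an $\infty$-topos.
There, $n$-connected maps are the $(n+1)$-connective maps of \cite[\S6.5.1]{HTT}.
They are stable under composition and base change, and $n$-connectedness can be checked locally on the codomain.
Each map $Z \to B$ factors uniquely as an $n$-connected map $Z \to T$ followed by an $n$-truncated one; we call $T$ its \textbf{$n$-truncation}.
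A family of maps \textbf{covers} its common codomain if the union of its images is the whole codomain.

\begin{lemma}
\label{lem:trunc}
Let $\R \subseteq \E$ be a full subcategory closed under finite limits, colimits of groupoid objects, and colimits of small directed diagrams of monomorphisms.
Let $\X$ have pullbacks, let $\A$ be a class of objects of $\X$, and let $G : \X \to \E$ preserve pullbacks and send $\A$ into $\R$.
Suppose that each $X \in \X$ admits a small family of maps $A_j \to X$, with $A_j \in \A$, such that the images of the $GA_j \to GX$ form a directed family with union $GX$.

Then for all $n$, all $X \in \X$ and all $B \in \R$, the $n$-truncation of any map $GX \to B$ lies in $\R$.
If the families can be taken to be singletons, closure under directed colimits is not needed.
\end{lemma}
\begin{proof}
We use induction on $n$, for all $X$ and $B$ at once.
For $n = -2$, the truncation is $B$.
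Let $n \ge -1$, and let $GX \to T \to B$ be the factorization.
For $A = A_j$, consider
\[
G(A \times_X A) \simeq GA \times_{GX} GA \longrightarrow GA \times_T GA \longrightarrow GA \times_B GA.
\]
The first map is a base change of the diagonal of $GX \to T$, so is $(n-1)$-connected.
The second is a base change of the diagonal of $T \to B$, so is $(n-1)$-truncated.
Since $GA \times_B GA \in \R$, the induction hypothesis gives $GA \times_T GA \in \R$.

The higher terms of the Čech nerve of $GA \to T$ are fiber products of copies of this object over $GA$, so they too lie in $\R$.
Hence so does the colimit of the Čech nerve, which is the image $T_j$ of $GA_j \to T$.
As $GX \to T$ is an effective epimorphism, $T$ is the directed union of the $T_j$.
Thus $T \in \R$.
\end{proof}

\begin{lemma}
\label{lem:postnikov}
Let $\R \subseteq \E$ be a full subcategory closed under countable limits, such that countable products of effective epimorphisms between objects of $\R$ are effective epimorphisms.
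If $Z \in \E$ has all its truncations $Z_n = \tau_{\le n}Z$ in $\R$, then $Z \to Y := \lim_n Z_n$ is $\infty$-connected.
\end{lemma}
\begin{proof}
The diagonal of a product of maps is the product of their diagonals.
So, by induction, countable products of $n$-connected maps in $\R$ are $n$-connected.

Fix $n \ge 0$, and let $P$ be the product over $Z_n$ of the $Z_k$ for $k \ge n$.
The map $P \to Z_n$ is a base change of $\prod_k (Z_k \to Z_n)$, so is $n$-connected.
Over $Z_n$, the object $Y$ is the equalizer of the identity and shift maps of $P$.
Hence $Y \to P$ is a base change of $P \to P \times_{Z_n} P$, and $Y \to Z_n$ is $(n-1)$-connected.

Now factor $Z \to Y$ as $Z \to Z \times_{Z_n} Y \to Y$.
The first map is a base change of the diagonal of $Y \to Z_n$, and the second is a base change of $Z \to Z_n$.
So $Z \to Y$ is $(n-2)$-connected, for every $n$.
\end{proof}

\begin{lemma}
\label{lem:compare}
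Let $\X$ have pullbacks, let $\A$ be a class of objects of $\X$, and let $\alpha : G \to H$ be a transformation of pullback-preserving functors $\X \to \E$ which is invertible on $\A$.
Suppose that for each $X$, the maps $A \to X$ with $A \in \A$ are sent to a covering family by both $G$ and $H$.
Then every $\alpha_X$ is $\infty$-connected.
\end{lemma}
\begin{proof}
The maps $HA \to HX$ factor through $\alpha_X$, so $\alpha_X$ is an effective epimorphism.
Suppose that all components of $\alpha$ are $(n-1)$-connected.
The object $GX \times_{HX} GX$ is covered by the objects $GA \times_{HX} GA' \simeq H(A \times_X A')$, for $A \to X \leftarrow A'$ with $A,A' \in \A$.
The base change of the diagonal of $\alpha_X$ to such an object is
\[
\alpha_{A \times_X A'} : G(A \times_X A') \longrightarrow H(A \times_X A').
\]
So this diagonal is $(n-1)$-connected, and $\alpha_X$ is $n$-connected.
\end{proof}

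\section{Algebraic exactness}
\label{sec:main}

We call $\C$ \textbf{$\lambda$-algebraically exact} if it is $\lambda$-complete, has small sifted colimits, and the left adjoint $K : \Sind(\C) \to \C$ of $y$ is $\lambda$-continuous.
Note that $Ky \simeq 1_\C$, and that $K$ preserves sifted colimits.
We will compare this with the following conditions on a $\lambda$-complete $\C$.

\begin{enumerate}[label=(\roman*)]
\item \textbf{Barr-exactness.}
Every groupoid object $X_\bullet$ has a colimit and is the Čech nerve of $X_0 \to |X_\bullet|$; and effective epimorphisms are stable under pullback.
\item \textbf{Directed unions.}
Every small directed diagram of monomorphisms has a colimit, whose coprojections are monomorphisms, and which is stable under pullback.
\item \textbf{Products of epimorphisms.}
Effective epimorphisms are stable under $\lambda$-small products.
\item \textbf{Intersections of unions.}
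Given an object $X$, a $\lambda$-small set $I$, and for each $i \in I$ a small directed family $(X_{ij})_{j \in J_i}$ of subobjects of $X$, we have
\[
\bigwedge_{i \in I}\ \bigvee_{j \in J_i} X_{ij} \;=\; \bigvee_{(j_i) \in \prod_i J_i}\ \bigwedge_{i \in I} X_{ij_i}.
\]
\item \textbf{Whitehead's theorem.}
Every $\infty$-connected map is an equivalence.
\end{enumerate}

We first embed $\C$ in an $\infty$-topos.
For this, pass to a larger universe in which $\C$ is small, and let $\widehat\C$ be the $\infty$-category of presheaves with values in that universe.
The word ``small'' keeps its original meaning.

\begin{lemma}
\label{lem:embed}
Let $\C$ have finite limits.
There is an $\infty$-topos of sheaves $\E \subseteq \widehat\C$, with left exact reflector $L$, which contains the representables and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If (i) holds, then $y : \C \to \E$ preserves colimits of groupoid objects, and preserves and reflects effective epimorphisms and $n$-connected maps.
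\item If (ii) holds, then $y : \C \to \E$ preserves small directed colimits of monomorphisms.
\item If $\C$ has small coproducts which are disjoint and universal, then $y : \C \to \E$ preserves them.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the canonical topology.
Call a map in $\widehat\C$ a $\C$-equivalence if it is inverted by every $\Map(-,yZ)$.
Call a sieve $R \subseteq yX$ covering if its base change along every $yY \to yX$ is a $\C$-equivalence.
Since colimits are universal, its base change along any map of presheaves is then a $\C$-equivalence.
Suppose that $R$ is covering, and that $R' \subseteq yX$ pulls back to a covering sieve along each map in $R$.
Then $R \cap R' \to R$ and $R \cap R' \to R'$ are $\C$-equivalences, hence so is $R' \to yX$; and the same holds after base change.
So the covering sieves form a Grothendieck topology for which representables are sheaves.
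Let $\E$ be its $\infty$-topos of sheaves.

(a) A groupoid object $X_\bullet$ is the Čech nerve of an effective epimorphism $f : X_0 \to X$, and $|yX_\bullet| \to yX$ is the sieve generated by $f$.
This sieve is covering because all pullbacks of $f$ are effective epimorphisms.
So $yX$ is the colimit of $yX_\bullet$ in $\E$.
Applying this to Čech nerves gives the remaining claims.

(b) For such a colimit $X = \colim_j X_j$, the map $\colim_j yX_j \to yX$ in $\widehat\C$ is a sieve, and is covering by stability under pullback.

(c) The initial object of $\C$ is strict, so is covered by the empty sieve and becomes initial in $\E$.
Let $X = \coprod_j X_j$.
By disjointness, $\Map(-,yZ)$ sends the Čech nerve of $\coprod_j yX_j \to yX$ to the constant diagram at $\C(X,Z)$.
By universality, this persists after base change.
So $\coprod_j yX_j \to yX$ is an effective epimorphism in $\E$.
It is a monomorphism in $\E$ by disjointness.
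\end{proof}

We regard $\C$ as a full subcategory of $\E$, closed under all limits that exist in $\C$.
By (b), condition (ii) ensures that the joins in (iv) exist, and that they are unions in $\E$.
We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
For uncountable regular $\lambda \le \infty$, a $\lambda$-complete $\infty$-category is $\lambda$-algebraically exact iff it satisfies (i)--(v).

A left exact functor between two such $\infty$-categories preserves small sifted colimits iff it preserves effective epimorphisms and directed colimits of monomorphisms.
\end{theorem}
\begin{proof}
\emph{Necessity.}
Suppose that $K$ exists and is $\lambda$-continuous.
Recall from Proposition~\ref{prop:closure} that $\lambda$-small limits in $\Sind(\C)$ are computed objectwise.

For a groupoid object $X_\bullet$, the diagram $yX_\bullet$ is the Čech nerve of $yX_0 \to |yX_\bullet|$ in $\Sind(\C)$.
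Applying $K$ gives the first half of (i).
For any $f : U \to X$, the sieve $R_f \subseteq yX$ generated by $f$ is the realization of the Čech nerve of $yf$.
So $R_f \in \Sind(\C)$, and $f$ is an effective epimorphism iff $K$ inverts $R_f \to yX$.
The formation of $R_f$ commutes with pullbacks and products, which gives the rest of (i), and (iii).

For a directed diagram of monomorphisms $(X_j)$, put $\phi = \colim_j yX_j$ and $X = K\phi$.
Each $yX_j \to \phi$ is a monomorphism, and $\phi \times_{yX} yY \simeq \colim_j y(X_j \times_X Y)$ for each $Y \to X$.
Applying $K$ gives (ii).
The identity in (iv) holds for the sieves $yX_{ij} \subseteq yX$, and applying $K$ gives (iv).

For (v), let $f : X \to Y$ be $\infty$-connected, and let $T_n$ be the $n$-truncation of $yf$ in $\widehat\C$.
Lemma~\ref{lem:trunc}, with $\R = \X = \A = \Sind(\C) \subseteq \widehat\C$, shows that $T_n \in \Sind(\C)$.
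The functor $K$ preserves finite limits and realizations, hence sends surjections to effective epimorphisms.
So $X \to KT_n$ is $n$-connected and $KT_n \to Y$ is $n$-truncated.
By Lemma~\ref{lem:embed}(a), $KT_n$ is the $n$-truncation of $f$ in $\E$, whence $KT_n \simeq Y$.
Since Postnikov towers of spaces converge, $yX \simeq \lim_n T_n$.
Thus $X \simeq \lim_n KT_n \simeq Y$.

\medskip
\emph{Sufficiency.}
Assume (i)--(v).

\emph{Step 1: truncations.}
Write $\phi \in \Sind(\C)$ as $\colim_{j \in \J} yU_j$ with $\J$ small and sifted.
As $\J$ is nonempty and any two of its objects map to a third, the images of the $yU_j \to \phi$ form a directed family with union $\phi$.
Since $L$ is left exact and cocontinuous, $L\phi$ is the directed union of the images of the $U_j \to L\phi$.
Apply Lemma~\ref{lem:trunc} with $\R = \C$, $\X = \Sind(\C)$, $\A$ the representables, $G = L$ and $B = 1$.
We get $\tau_{\le n}L\phi \in \C$ for all $n$.

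\emph{Step 2: existence and left exactness of $K$.}
Define
\[
K\phi := \lim_n \tau_{\le n}L\phi \in \C.
\]
By (iii) and Lemma~\ref{lem:postnikov}, $L\phi \to K\phi$ is $\infty$-connected.
For $\phi = yX$, this is a map in $\C$, so is invertible by (v).
Thus every object of $\C$ is a limit of truncated objects of $\E$, hence is hypercomplete \cite[\S6.5.2]{HTT}.
It follows that $K\phi$ is the hypercompletion of $L\phi$, and that
\[
\Map(\phi,yZ) \simeq \E(L\phi,Z) \simeq \C(K\phi,Z) \qquad (Z \in \C).
\]
So $K$ is left adjoint to $y$, and $\C$ has small sifted colimits.
Since $L$ and hypercompletion are left exact, so is $K$.
As $L\phi \to K\phi$ is an effective epimorphism, Step~1 also shows:
\begin{equation}
\label{eq:union}
K\phi \text{ is the directed union of the images of the } U_j \to K\phi.
\end{equation}

\emph{Step 3: products.}
Let $I$ be a $\lambda$-small set.
We apply Lemma~\ref{lem:compare} to $\X = \Sind(\C)^I$, the class $\A$ of families of representables, and the comparison map
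\[
\alpha : K\Bigl(\prod_i \phi_i\Bigr) \longrightarrow \prod_i K\phi_i.
\]
Both sides preserve pullbacks, and $\alpha$ is invertible on $\A$.
Any $yU \to \prod_i \phi_i$ factors through $\prod_i yU$, so the covering hypothesis for the left side follows from \eqref{eq:union}.

For the right side, use \eqref{eq:union} to write $K\phi_i$ as a directed union of subobjects $X_{ij}$, where $X_{ij}$ is the image of the map $U_{ij} \to K\phi_i$ induced by some $yU_{ij} \to \phi_i$.
Let $P = \prod_i K\phi_i$, with projections $\pi_i$.
For each $i$ we have $P = \bigvee_j \pi_i^{-1}X_{ij}$.
So (iv) gives
\[
P = \bigvee_{(j_i)} \bigwedge_i \pi_i^{-1}X_{ij_i} = \bigvee_{(j_i)} \prod_i X_{ij_i}.
\]
By (iii), each $\prod_i U_{ij_i} \to \prod_i X_{ij_i}$ is an effective epimorphism.
Hence the $\prod_i U_{ij_i}$ cover $P$, as required.

Thus $\alpha$ is $\infty$-connected, and is invertible by (v).
So $K$ preserves pullbacks and $\lambda$-small products, and therefore all $\lambda$-small limits.

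\medskip
\emph{Functors.}
The ``only if'' direction is clear.
Let $F : \C \to \C'$ be left exact and preserve effective epimorphisms and directed colimits of monomorphisms.
Consider the comparison $K'F_!\phi \to FK\phi$ for $\phi = \colim_j yU_j \in \Sind(\C)$.
Both sides are left exact in $\phi$, by Proposition~\ref{prop:closure}, and the comparison is invertible on representables.
The $FU_j$ cover $K'F_!\phi$ by \eqref{eq:union} for $\C'$.
They cover $FK\phi$ by \eqref{eq:union} for $\C$ and the assumptions on $F$.
By Lemma~\ref{lem:compare} and (v), the comparison is invertible.
This says that $F$ preserves $\colim_j U_j$.
\end{proof}

\begin{remark}
\label{rmk:garner}
Conditions (ii) and (iv) may be replaced by those in the original conjecture: filtered colimits exist and commute with finite limits, and $\lambda$-small products distribute over them.
These hold in spaces, so follow from $\lambda$-algebraic exactness by applying $K$.
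Conversely, the first implies (ii), since then $X_j \times_X X_j \simeq \colim_{k \ge j} X_j \times_{X_k} X_j \simeq X_j$ for $X = \colim_j X_j$.
Given this, the second implies (iv) by pulling back along the diagonal $X \to X^I$.
\end{remark}

\begin{example}
\label{ex:spectra}
In spectra, geometric realizations commute with finite limits.
It follows that every groupoid object is effective and every map is an effective epimorphism, so (i) and (iii) hold.
The conditions of Remark~\ref{rmk:garner} hold since spectra are compactly generated.
But every map is $\infty$-connected, so (v) fails.
Thus the four classical conditions do not even imply that countable limits distribute over sifted colimits.
\end{example}

\section{Essential localizations}
\label{sec:loc}

The same method applies to arbitrary colimits.
Say that \textbf{$\lambda$-small limits distribute over all colimits} in a $\lambda$-complete $\C$ if $y : \C \to \Psh(\C)$ has a $\lambda$-continuous left adjoint, again denoted $K$.

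\begin{theorem}
\label{thm:all}
For uncountable regular $\lambda \le \infty$ and $\lambda$-complete $\C$, $\lambda$-small limits distribute over all colimits in $\C$ iff (i), (iii) and (v) hold, together with:
\begin{enumerate}
\item[(ii$'$)] small coproducts exist, and are disjoint and universal;
\item[(iv$'$)] the identity in (iv) holds for arbitrary small families $(X_{ij})_{j \in J_i}$ of subobjects.
\end{enumerate}
\end{theorem}
\begin{proof}
If $K$ is $\lambda$-continuous, so is its restriction to $\Sind(\C)$, giving (i), (iii) and (v).
Condition (ii$'$) follows as (ii) did, by applying $K$ to $\coprod_j yX_j$ and its pullbacks.
The union of a small family of sieves $yX_j \subseteq yX$ is the realization of the Čech nerve of $\coprod_j yX_j \to yX$.
So it lies in $\Psh(\C)$, and $K$ sends it to $\bigvee_j X_j$.
Hence (iv$'$) follows from the corresponding identity for sieves.

Conversely, by Lemma~\ref{lem:embed}, $\C \subseteq \E$ is closed under small coproducts and images.
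In particular, small joins of subobjects exist and are unions in $\E$.
Every $\phi = \colim_j yU_j$ in $\Psh(\C)$ receives a surjection from $\coprod_j yU_j$, which $L$ sends into $\C$.
Apply the singleton case of Lemma~\ref{lem:trunc} with $\X = \Psh(\C)$ and $\A$ the small coproducts of representables.
This gives $\tau_{\le n}L\phi \in \C$.
Steps~2 and~3 of Theorem~\ref{thm:main} now apply to $\Psh(\C)$, with one change: the union in \eqref{eq:union} need not be directed, so that (iv$'$) is used in place of (iv).
\end{proof}

An \textbf{essential localization} is a reflective full subcategory whose reflector has a further left adjoint.
For small $\D$ with finite coproducts, $\PS(\D) = \Sind(\D)$ is the $\infty$-category of finite-product-preserving presheaves \cite[\S5.5.8]{HTT}.
Recall that a complete lattice is \textbf{continuous} if it satisfies the identity in (iv) for all $I$, and \textbf{completely distributive} if it likewise satisfies (iv$'$).

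\begin{corollary}
\label{cor:roos}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A presentable $\infty$-category is an essential localization of some $\PS(\D)$ iff it satisfies (i), (ii) and (v), products of effective epimorphisms are effective epimorphisms, and all its subobject lattices are continuous.
\item An $\infty$-topos is an essential localization of some $\Psh(\D)$, with $\D$ small, iff it is hypercomplete, products of effective epimorphisms are effective epimorphisms, and all its subobject lattices are completely distributive.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) By Theorem~\ref{thm:main}, we must show that a presentable $\C$ is such a localization iff it is $\infty$-algebraically exact.
This part of the argument is formal; compare \cite{ARV} and \cite[Appendix~B]{LLS}.

Suppose that $K$ is continuous.
Choose a small dense full subcategory $I : \D \subseteq \C$ closed under finite coproducts.
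Restriction $I^* : \Sind(\C) \to \PS(\D)$ preserves limits and sifted colimits, and $I^*I_! \simeq 1$.
The functor $R = KI_!$ is left adjoint to the fully faithful functor $I^*y$.
Now $RI^*$ preserves sifted colimits and $RI^*y \simeq 1$, so $RI^* \simeq K$.
For a small diagram $(\psi_k)$ in $\PS(\D)$, we get
\[
R(\lim \psi_k) \simeq RI^*(\lim I_!\psi_k) \simeq K(\lim I_!\psi_k) \simeq \lim R\psi_k.
\]
So $R$ has a left adjoint, by \cite[5.5.2.9]{HTT}.

Conversely, let $R : \PS(\D) \to \C$ be a continuous reflector.
The functor sending $\phi \in \Sind(\C)$ to the presheaf $d \mapsto \phi(Ryd)$ preserves limits and sifted colimits.
On representables it is the inclusion $\C \to \PS(\D)$, so it lands in $\PS(\D)$.
Its composite with $R$ preserves sifted colimits and extends $1_\C$, hence is $K$.
Thus $K$ is continuous.

(b) An $\infty$-topos satisfies (i) and (ii$'$), and (v) is hypercompleteness.
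Use Theorem~\ref{thm:all} and the same argument, with $\Psh$ in place of both $\Sind$ and $\PS$.
\end{proof}

Condition (iv) is often automatic.
An object of an $\infty$-topos is \textbf{quasi-compact} if each covering family of it has a finite covering subfamily.

\begin{corollary}
Let $\lambda \le \infty$ be uncountable regular.
An $\infty$-topos generated under colimits by quasi-compact objects is $\lambda$-algebraically exact iff it is hypercomplete and satisfies (iii).
\end{corollary}
\begin{proof}
Conditions (i) and (ii) hold in every $\infty$-topos.
Let $V \to X$, with $V$ quasi-compact, factor through the left side of (iv).
For each $i$, quasi-compactness and directedness give some $j_i$ such that it factors through $X_{ij_i}$.
So it factors through the right side.
Such maps $V \to X$ determine subobjects of $X$, whence (iv).
\end{proof}

\begin{example}
Light condensed anima, in the sense of Clausen--Scholze, are the hypercomplete sheaves on metrizable profinite sets, for the topology of finite jointly surjective families.
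Representables are quasi-compact.
Given countably many effective epimorphisms $A_i \to B_i$ and a section $U \to \prod_i B_i$, choose surjections $U_i \to U$ over which the components lift.
The fiber product of the $U_i$ over $U$ is again a metrizable profinite set, and surjects onto $U$ by compactness.
So (iii) holds for $\lambda = \omega_1$.
Hence countable limits distribute over all small sifted colimits of light condensed anima.
\end{example}

\section{Finite limits and $n$-categories}
\label{sec:variants}

Theorem~\ref{thm:main} excludes $\lambda = \omega$, the case corresponding to the lex sifted colimits of Garner--Lack \cite{GL}.
There the answer is different, and follows from the usual descent argument for $\infty$-topoi (compare \cite[\S6.1]{HTT}).
Say that sifted colimits \textbf{satisfy descent} if they are stable under pullback, and $Y_j \simeq X_j \times_{\colim X} \colim Y$ for every cartesian transformation $Y \to X$ of small sifted diagrams.

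\begin{proposition}
An $\infty$-category $\C$ with finite limits and small sifted colimits is $\omega$-algebraically exact iff its sifted colimits satisfy descent.
\end{proposition}
\begin{proof}
If $K$ is left exact, apply it to the instances of descent in presheaves given by the Yoneda embeddings of the diagrams involved.

Conversely, $K$ preserves the terminal object, which is representable.
By pullback-stability,
\begin{equation}
\label{eq:base}
K(\chi \times_{yX} yZ) \simeq K\chi \times_X Z
\end{equation}
for all $\chi \to yX \leftarrow yZ$ in $\Sind(\C)$.
Now let $\psi \to \phi = \colim_j yX_j$, and put $Y_j = K(yX_j \times_\phi \psi)$.
By \eqref{eq:base}, $Y_j \to X_j$ is a cartesian transformation, and $\colim_j Y_j \simeq K\psi$.
So descent gives $Y_j \simeq X_j \times_{K\phi} K\psi$.
Any $yZ \to \phi$ factors through some $yX_j$, so \eqref{eq:base} gives $K(yZ \times_\phi \psi) \simeq Z \times_{K\phi} K\psi$.
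Finally, write an arbitrary $\chi \to \phi$ as a sifted colimit of representables over $\phi$, and use pullback-stability once more.
\end{proof}

In particular, every $\infty$-topos is $\omega$-algebraically exact, hypercomplete or not.
So it is the passage from finite to countable limits that forces Whitehead's theorem.

Finally, let $1 \le n < \infty$, and let $\C$ be an \textbf{$n$-category}, i.e., have $(n-1)$-truncated mapping spaces.
The appropriate cocompletion is now the full subcategory $\Sind^n(\C) \subseteq \Sind(\C)$ of $(n-1)$-truncated presheaves.
Let (i)$_n$ be condition (i), restricted to those groupoid objects for which $X_1 \to X_0 \times X_0$ is $(n-2)$-truncated.
These include all Čech nerves in $\C$.

\begin{theorem}
\label{thm:n}
For regular $\omega \le \lambda \le \infty$ and a $\lambda$-complete $n$-category $\C$, the embedding $y : \C \to \Sind^n(\C)$ has a $\lambda$-continuous left adjoint iff (i)$_n$, (ii), (iii) and (iv) hold.
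\end{theorem}
\begin{proof}
For a groupoid object as in (i)$_n$, the presheaf $|yX_\bullet|$ is $(n-1)$-truncated, since its diagonal is locally $yX_1 \to yX_0 \times yX_0$.
Sieves and filtered colimits of representables are also $(n-1)$-truncated.
So the derivation of (i)--(iv) in Theorem~\ref{thm:main} takes place in $\Sind^n(\C)$, and proves necessity.

Conversely, Lemma~\ref{lem:embed}(a) holds, with the same proof, for the groupoid objects in (i)$_n$.
In Lemma~\ref{lem:trunc} with $\R = \C$, at truncation levels $\le n-1$, the object $T$ is $(n-1)$-truncated because $B$ is.
So the Čech nerves used in its proof are among these groupoid objects.
As in Step~1, we get $L\phi \simeq \tau_{\le n-1}L\phi \in \C$ for $\phi \in \Sind^n(\C)$.
Thus $L$ restricts to a left exact left adjoint satisfying \eqref{eq:union}.
Step~3 then applies to $\Sind^n(\C)$, since an $\infty$-connected map between truncated objects of $\E$ is invertible.
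\end{proof}

For $n = 1$, $\Sind^1(\C)$ is the classical sifted cocompletion.
It is contained in the latter because the homotopy category of a sifted $\infty$-category is sifted in the ordinary sense.
For the reverse inclusion, by \cite[\S5]{Chen} it suffices to consider the coequalizer of a reflexive pair of representables.
This is the $0$-truncation of the realization of the coskeleton of the pair, so lies in $\Sind(\C)$ by Lemma~\ref{lem:trunc}.
Thus Theorem~\ref{thm:n} contains Garner's theorem \cite{Gar} and the case $\kappa = \infty$ of the characterization in \cite[\S6]{Chen}, with the hypotheses on filtered colimits weakened to directed unions.
We have not considered Chen's further refinement to $\kappa$-small colimits.

\end{document}
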